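\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}\,}{\hfill$\Box$\medskip}

\def\Pr{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}

\title{Spanning trees in digraphs with a universal vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is a constant $\eta>0$ such that, for large $n$, every $n$-vertex digraph with minimum semidegree at least $(2/3-\eta)n$ and a universal vertex contains every oriented tree on $n$ vertices. No restriction is placed on the degrees of the tree. This answers a question of Stein and extends a theorem of Reed and Stein from graphs to digraphs. It also shows that the constant $2/3$ in their theorem can be lowered. The proof uses two tree-indexed random walks. A self-avoiding walk builds a small absorbing structure, and a walk with prescribed marginals on a regular partition embeds almost all of the remaining tree.
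\end{abstract}

\section{Introduction}

We study degree conditions which force a digraph to contain all oriented trees of its own order. Our digraphs have no loops or parallel arcs, but two vertices may be joined in both directions. The \emph{minimum semidegree} $\delta^0(D)$ is the least of all the in-degrees and out-degrees of $D$. A vertex is \emph{universal} if it is joined in both directions to every other vertex. A large semidegree alone does not even guarantee a spanning star. Our aim is to show that a single universal vertex removes this obstacle, and every other one.

\subsection{Brief history}

\paragraph{Trees with restricted degrees.}
Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved that for every $\eps>0$ there is $c>0$ such that every large $n$-vertex graph of minimum degree at least $(1/2+\eps)n$ contains all spanning trees of maximum degree at most $cn/\log n$. Dense random graphs show that the order $n/\log n$ is best possible. Mycroft and Naia \cite{MN} proved a version for digraphs and oriented trees of bounded degree. Kathapurkar and Montgomery \cite{KM} then obtained the full directed analogue, with degrees up to $cn/\log n$.

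\paragraph{Arbitrary trees.}
Havet, Reed, Stein and Wood \cite{HRSW} conjectured that minimum degree at least $\lfloor 2m/3\rfloor$ and maximum degree at least $m$ force every tree with $m$ edges. In a graph on $m+1$ vertices, the second condition asks for a universal vertex. Reed and Stein proved this spanning case for large $m$ in two papers \cite{RS1,RS2}, the first giving an asymptotic result and the second the exact one.

\paragraph{Arbitrary oriented trees.}
In her survey of oriented trees, Stein \cite[Question 6.12]{Stein} asked whether the theorem of Reed and Stein extends to digraphs. Does every large $n$-vertex digraph with a universal vertex and minimum semidegree exceeding $2n/3$ contain every oriented tree on $n$ vertices? To the best of our knowledge, this question has remained open.

\subsection{Our results}

We answer Stein's question affirmatively, under a weaker degree assumption.

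\begin{theorem}\label{thm:main}
There are $\eta>0$ and $n_0$ with the following property. If $D$ is a digraph on $n\ge n_0$ vertices with a universal vertex and $\delta^0(D)\ge(2/3-\eta)n$, then $D$ contains every oriented tree on $n$ vertices.
\end{theorem}

Replacing each edge of a graph by two opposite arcs, we recover the theorem of Reed and Stein with a constant smaller than $2/3$. Our $\eta$ is very small. Still, it takes the conjecture of Havet, Reed, Stein and Wood beyond the spanning case.

\begin{corollary}
For large $m$, every graph with at most $(1+\eta/2)m$ vertices, minimum degree at least $\lfloor 2m/3\rfloor$ and maximum degree at least $m$ contains every tree with $m$ edges.
\end{corollary}

Indeed, a vertex of maximum degree and $m$ of its neighbors induce a graph of minimum degree at least $\lfloor 2m/3\rfloor-\eta m/2\ge(2/3-\eta)(m+1)$, to which Theorem~\ref{thm:main} applies.

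\subsection{Discussion}

\paragraph{The universal vertex.}
After mapping a vertex $x_0$ of the tree $T$ to the universal vertex, we have to embed the forest $T-x_0$ in the rest of the digraph. A vertex of high degree confines many other vertices to one neighborhood, so the host is used unevenly. The components of $T-x_0$ can correct this, because they may start anywhere. An isolated vertex is completely free. The root of a larger component is only partly free, and we count it as one third of a free vertex. We choose $x_0$ to maximize the resulting amount of freedom.

\paragraph{Going below $2/3$.}
The tightest part of the argument concerns a vertex with many children which are not leaves. At semidegree $2n/3$, these children and their descendants can be distributed exactly evenly. Slightly below $2n/3$ there is a small excess. If $T$ has a vertex of linear degree, the components of $T-x_0$ pay for this excess. Otherwise no single vertex carries much of the tree, and we gain by averaging over random positions of the vertices.

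\paragraph{Earlier techniques.}
The random greedy embedding below, and its analysis by supermartingales which count visits to neighborhoods, follow Sudakov and Vondr\'ak \cite{SV}. We finish the embedding by moving vertices which are already embedded. This method of absorption appears in \cite{BMPP}, and Kathapurkar and Montgomery \cite{KM} applied it to a randomly embedded subtree of a dense digraph. Random allocation of a tree to the clusters of a regular partition was used by Mycroft and Naia \cite{MN}.

\subsection{The algorithm}

For $\sigma\in\{+,-\}$, let $N^\sigma(v)$ be the out-neighborhood or in-neighborhood of $v$, respectively. All our forests are oriented, and in a \emph{rooted} forest each component has a root. A non-root vertex has \emph{sign} $+$ if its parent sends an arc to it, and sign $-$ otherwise. A \emph{leaf} of a rooted forest is a non-root vertex without children.

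\paragraph{Algorithm 1.}
{\em Process the vertices of a rooted forest in a fixed order in which parents precede their children. Choose the image $f(x)$ of a root $x$ uniformly among all unused vertices of the host. If $x$ has parent $p$ and sign $\sigma$, choose $f(x)$ uniformly among the unused vertices of $N^\sigma(f(p))$.}

\subsection{Two tail estimates}

\begin{proposition}\label{prop:tail}
Let $Z_1,\dots,Z_N$ be adapted to a filtration $({\cal F}_i)$, and put $E_i=\E[Z_i\mid{\cal F}_{i-1}]$.
\begin{enumerate}
\item[(i)] If $0\le Z_i\le c_i$ for constants $c_i$, then for $t>0$ each of the events $\sum(Z_i-E_i)\ge t$ and $\sum(Z_i-E_i)\le -t$ has probability at most $\exp(-2t^2/\sum c_i^2)$.
\item[(ii)] If $0\le Z_i\le1$, then for $a>0$,
$$\Pr\Big[\sum E_i\ge a\ \mbox{ and }\ \sum Z_i\le a/2\Big]\le e^{-a/8}.$$
\end{enumerate}
\end{proposition}

Part (i) is the Azuma--Hoeffding inequality (see \cite{McD}). For (ii), note that $e^{-x}\le1-\frac58x$ on $[0,1]$. Hence $\exp\big(\sum_{i\le j}(\frac58E_i-Z_i)\big)$ is a supermartingale starting at $1$, and Markov's inequality gives the bound.

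\section{Embedding a small absorbing forest}

Let $f$ embed a forest $H$ in a digraph $G$. We say that $y\in V(G)$ can \emph{replace} $s\in V(H)$ if $y$ is joined to the images of all neighbors of $s$, in the directions required of $f(s)$. Given $S\subseteq V(H)$, call $y$ \emph{absorbable by $S$} if, for every $u\in V(G)$ and every sign $\sigma$, there are at least $|S|/125$ vertices $s\in S$ such that $y$ can replace $s$ and $f(s)\in N^\sigma(u)$. Thus an unused absorbable vertex can be exchanged for a vertex of any neighborhood we wish.

\begin{lemma}\label{lem:absorb}
Let $n$ be large, let $G$ be an $n$-vertex digraph with $\delta^0(G)\ge0.66n$, and let $H$ be a rooted forest with at most $n/100$ vertices. Let $S$ be a set of at least $n^{1/3}$ vertices of $H$, each having at most one child. Suppose that no vertex has more than $r$ children in $S$, where $r\ge1$. Then, with probability at least $0.6$, Algorithm~1 gives an embedding in which at most
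$$3n\exp\big(-|S|/(20r)\big)$$
vertices of $G$ are not absorbable by $S$.
\end{lemma}

\begin{proof}
The algorithm always has at least $0.65n$ choices, and a neighborhood misses at most $0.34n$ vertices. So, conditioned on any history, the next vertex lands in a prescribed neighborhood with probability at least $0.4$.

Fix $y$. Let $S'$ consist of the roots in $S$, together with those $s\in S$ for which $y$ is joined in the required direction to the image of the parent of $s$. When a vertex $p$ is embedded, record $1/r$ times the number of its children which enter $S'$. Record also the constant $1/r$ for each root in $S$. These variables lie in $[0,1]$, and their conditional expectations sum to at least $0.4|S|/r$. By Proposition~\ref{prop:tail}(ii),
$$\Pr\big[|S'|<0.2|S|\big]\le\exp\big(-|S|/(20r)\big).$$
By Markov's inequality, with probability at least $2/3$ this event occurs for at most $3n\exp(-|S|/(20r))$ vertices $y$.

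Now fix $u$ and $\sigma$ as well. Let $S''=\{s\in S':f(s)\in N^\sigma(u)\}$, and let $S'''$ consist of the vertices of $S''$ which $y$ can replace. Membership of $s$ in $S'$ is known before $s$ is embedded, and membership in $S''$ is known before its child is embedded. A childless vertex of $S''$ is automatically in $S'''$. Two further applications of Proposition~\ref{prop:tail}(ii) give
\begin{align*}
\Pr\big[|S'|\ge0.2|S|,\ |S''|<0.04|S|\big]&\le e^{-|S|/100},\\
\Pr\big[|S''|\ge0.04|S|,\ |S'''|<0.008|S|\big]&\le e^{-|S|/500}.
\end{align*}
With probability $1-o(1)$, neither event occurs for any of the $2n^2$ triples $(y,u,\sigma)$. In that case every $y$ with $|S'|\ge0.2|S|$ is absorbable.
\end{proof}

\section{Embedding almost spanning forests}

If a forest $F$ has $i$ isolated vertices and $c$ other components, put
$$\omega(F)=i+c/3.$$
This is the amount of freedom mentioned in the introduction.

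\begin{theorem}\label{thm:almost}
Let $0<\eps\le10^{-3}$ and $0\le\gamma\le10^{-3}$, and let $n$ be large in terms of $\eps$. Let $G$ be an $n$-vertex digraph with $\delta^0(G)\ge(2/3-\gamma)n$, and let $F$ be a rooted forest with at most $(1-\eps)n$ vertices. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] Every vertex has at most $L$ children which are leaves, and $\omega(F)\ge0.7L+8\gamma n$.
\item[(b)] The underlying forest has maximum degree at most $\eps^4n$.
\end{enumerate}
Then, after deleting at most $\eps n$ leaves of $F$, we can embed it in $G$. In case (b), the image of one root may be prescribed.
\end{theorem}

We first fix the images of a bounded number of vertices of highest degree. Then we take a regular partition compatible with their neighborhoods, and prescribe a distribution on the clusters for each remaining vertex. Finally, we sample from these distributions by a tree-indexed walk.

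We use the degree form of the regularity lemma for digraphs \cite{AS,KKO}, in the usual version which starts from a given partition. An ordered pair $(X,Y)$ of disjoint sets is \emph{$\xi$-regular} if, for all $X'\subseteq X$ and $Y'\subseteq Y$ of relative size at least $\xi$, the density of arcs from $X'$ to $Y'$ is within $\xi$ of the density from $X$ to $Y$.

\begin{lemma}\label{lem:reg}
For all $\xi>0$ and $r$ there is $k_0(\xi,r)$ such that the following holds for large $n$. Let $G$ be an $n$-vertex digraph, let $\cal P$ be a partition of $V(G)$ into at most $r$ parts, and let $0<d<1$. Then there are a partition $V_0,V_1,\dots,V_k$ of $V(G)$ with $k\le k_0(\xi,r)$ and a spanning subdigraph $G'$ such that:
\begin{itemize}
\item $|V_0|\le\xi n$, and the \emph{clusters} $V_1,\dots,V_k$ have equal size;
\item each cluster is independent in $G'$ and lies in one part of $\cal P$;
\item every in-degree and out-degree drops by at most $(d+\xi)n$ from $G$ to $G'$;
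\item every ordered pair of clusters is $\xi$-regular in $G'$, with density $0$ or at least $d$.
\end{itemize}
\end{lemma}

The \emph{reduced digraph} has the clusters as vertices and the pairs of positive density as arcs.

\subsection{Two ways of choosing a random arc}

In this subsection $R$ is a digraph on $k$ vertices with $\delta^0(R)\ge\delta k$, where $1/2<\delta\le2/3$, and $\beta=1-\delta$. The value of a function on a set means the sum of its values there. For a probability distribution $\pi$ on $V(R)$, put
$$\alpha(\pi)=\max\{\pi({\cal A}):|{\cal A}|\le\beta k\}.$$
A \emph{$\sigma$-step} is a random pair $(X,Y)$ such that $Y\in N_R^\sigma(X)$ always holds.

\begin{lemma}\label{lem:step}
Let $\pi$ be a distribution and $\kappa$ a nonnegative function on $V(R)$. Suppose that $\kappa(V(R))\ge1$, and that $\kappa({\cal Y})\ge\alpha(\pi)$ whenever $|{\cal Y}|\ge\delta k$. Then, for each sign $\sigma$, there is a $\sigma$-step whose first marginal is $\pi$ and whose second marginal is pointwise at most $\kappa$.
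\end{lemma}

\begin{proof}
By the fractional form of Hall's theorem, it suffices to check that $\pi({\cal A})\le\kappa(N_R^\sigma({\cal A}))$ for every nonempty $\cal A$, where $N_R^\sigma({\cal A})=\bigcup_{X\in\cal A}N_R^\sigma(X)$. If $|{\cal A}|>\beta k$, this union is $V(R)$. Otherwise $\pi({\cal A})\le\alpha(\pi)$, and the union has at least $\delta k$ elements.
\end{proof}

If $\kappa$ is itself a distribution, the second marginal equals $\kappa$. The next lemma is the source of the constant $2/3$.

\begin{lemma}\label{lem:pair}
Let ${\cal N}\subseteq V(R)$ have at least $\delta k$ elements. For each sign $\sigma$ there is a $\sigma$-step $(X,Y)$ with $X\in\cal N$ such that, for every $Z\in V(R)$,
$$\Pr[X=Z]+\Pr[Y=Z]\le\frac{2}{(3\delta-1)k}.$$
\end{lemma}

\begin{proof}
Let $h$ be a distribution on $V(R)$, and let $\theta$ be the minimum of $h(X)+h(Y)$ over $X\in\cal N$ and $Y\in N_R^\sigma(X)$. By the minimax theorem, it is enough to show that $\theta\le2/((3\delta-1)k)$.

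Let $h_0$ be the least value of $h$, attained at $Y_0$. At least $(2\delta-1)k$ vertices $X\in\cal N$ have $Y_0\in N_R^\sigma(X)$, and they satisfy $h(X)\ge\theta-h_0$. Also, at least $\delta k$ vertices have value at least $\theta/2$. Indeed, if some $X\in\cal N$ has a smaller value, then all vertices of $N_R^\sigma(X)$ have a larger one. Arranging the values of $h$ in decreasing order, we obtain
$$\frac1k\ \ge\ (2\delta-1)(\theta-h_0)+\beta\,\frac\theta2+\beta h_0\ \ge\ \frac{3\delta-1}{2}\,\theta,$$
where the last inequality uses $\beta\ge2\delta-1$.
\end{proof}

\subsection{Vertices of high degree}

We now begin the proof of Theorem~\ref{thm:almost}. Set
$$d=\eps/100,\qquad\xi=\eps^4,\qquad\delta=2/3-\gamma-3d,\qquad\beta=1-\delta.$$
Then $\beta<0.335$ and $\beta/\delta<0.51$.

For a positive integer $M$, let $k_M=k_0(\xi,4^{2M+1})$, and choose $\zeta_M>0$ such that
\begin{equation}\label{eq:zeta}
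\zeta_M\le\frac{\xi}{2k_M}\qquad\mbox{and}\qquad 2k_M\exp\Big(-\frac{\xi^2}{2\zeta_Mk_M^2}\Big)<1.
\end{equation}
Put $q_M=2M+1+\lceil1/\zeta_M\rceil$. List the degrees of $F$ in nonincreasing order, followed by zeros. Their sum is at most $2n$. Consider the sequence $M_0=1$, $M_{j+1}=M_j+q_{M_j}$. For some $M=M_j$ with $j\le2/\xi$, the degrees in positions $M+1,\dots,M+q_M$ sum to at most $\xi n$. Fix this $M$, which is bounded in terms of $\eps$, and write $\zeta=\zeta_M$.

Take the first $M$ vertices in this list (all vertices, if there are fewer), together with the prescribed root if there is one. Repeatedly add any vertex which has two children in the current set. Call the resulting set $B$, and its elements \emph{hubs}. Every added vertex has two children whose subtrees meet the original set, so $|B|\le2M+1$.

We can cut $F$ into components of order at most $\zeta n$ by deleting at most $1/\zeta$ vertices: repeatedly take a deepest vertex whose remaining subtree has more than $\zeta n$ vertices, and cut off that subtree. Let $A$ consist of these cut vertices and all parents of hubs, with the hubs themselves excluded. We call its elements \emph{anchors}. Each anchor has a child, and at most one of its children is a hub. Moreover $|A|\le q_M$, so the choice of $M$ gives
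\begin{equation}\label{eq:anchors}
\sum_{x\in A}\deg(x)\le\xi n.
\end{equation}

Consider the children of hubs which are not hubs themselves. Those which are leaves are called \emph{hub leaves}, and the others are called \emph{heads}. Let $\ell_x^\sigma$ and $b_x^\sigma$ be the numbers of hub leaves and heads with parent $x$ and sign $\sigma$. Let $\ell$ and $b$ be the total numbers of hub leaves and heads. Define $\lambda$ by
$$\lambda n=\ell+0.7L\quad\mbox{in case (a)},\qquad\lambda n=\ell+2\eps^2n\quad\mbox{in case (b)}.$$
In both cases $\lambda\le1$.

\begin{lemma}\label{lem:hubs}
There is an embedding $x\mapsto v_x$ of $F[B]$ in $G$, respecting the prescribed root, with the following properties.
\begin{enumerate}
\item[(i)] There are nonnegative functions $g_x^\sigma$ on $V(G)$ such that $g_x^\sigma$ is supported on $N^\sigma(v_x)$ and has total mass $\ell_x^\sigma$, and $g=\sum_{x,\sigma}g_x^\sigma$ is at most $\lambda$ at every vertex.
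\item[(ii)] In case (b), if $b\ge\eps^2n$, then all but at most $\eps^2n$ vertices $y$ satisfy
$$\sum_{(x,\sigma):\,y\in N^\sigma(v_x)}b_x^\sigma\ge0.45b.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Embed the hubs one at a time, parents first. Apart from the prescribed root, each hub $x$ has a set $C_x$ of at least $\delta n$ possible images. For a uniform $v\in C_x$ and any $y$ and $\sigma$,
\begin{equation}\label{eq:cover}
\Pr[y\in N^\sigma(v)]\ge1-\beta/\delta\ge0.49.
\end{equation}

\emph{Case (a).} We maintain a nonnegative function $s$ on $V(G)$ of total mass $0.7L$. Initially it is constant. Suppose that $x$ is the next hub, put $\ell_x=\ell_x^++\ell_x^-$, and choose $\sigma$ with $\ell_x^\sigma\ge\ell_x^{-\sigma}$. By (\ref{eq:cover}) we can choose $v_x\in C_x$ with
$$s(N^\sigma(v_x))\ge0.49\cdot0.7L\ge\beta\ell_x.$$
Add $\ell_x/n$ to $s$ at every vertex. Now $s(N^{-\sigma}(v_x))\ge\delta\ell_x\ge\ell_x^{-\sigma}$ and $s(N^\sigma(v_x))\ge\ell_x$. So we can subtract from $s$ first a suitable function $g_x^{-\sigma}$ and then a suitable $g_x^\sigma$, keeping $s$ nonnegative. Its mass is again $0.7L$. At the end $g+s$ equals $\lambda$ at every vertex, which proves (i).

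\emph{Case (b).} Choose each unprescribed $v_x$ uniformly from $C_x$. Let $(a_x^\sigma)$ be one of the families $(\ell_x^\sigma)$ and $(b_x^\sigma)$, and suppose that its total $a$ is at least $\eps^2n$. Put
$$\psi(y)=\sum_{(x,\sigma):\,y\in N^\sigma(v_x)}a_x^\sigma.$$
A hub $x$ contributes at most $a_x^++a_x^-\le\eps^4n\le\eps^2a$ to this sum. By (\ref{eq:cover}), the conditional expectations of the contributions add up to at least $0.49(1-\eps^2)a\ge0.48a$. Proposition~\ref{prop:tail}(i) gives
$$\Pr[\psi(y)<0.45a]\le\exp\big(-2\cdot0.03^2/\eps^2\big)\le\eps^2/2.$$
Hence there is an outcome in which at most $\eps^2n$ vertices $y$ have $\psi(y)<0.45a$ for one of the families considered. This proves (ii).

For (i), by the fractional form of Hall's theorem it is enough to show that
$$\ell(I):=\sum_{(x,\sigma)\in I}\ell_x^\sigma\le\lambda|U_I|,\qquad\mbox{where }U_I=\bigcup_{(x,\sigma)\in I}N^\sigma(v_x),$$
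for each nonempty set $I$ of pairs. Since $|U_I|\ge\delta n$, this holds if $\ell<\eps^2n$ or $\ell(I)\le\delta\ell$. Otherwise every $y\notin U_I$ has $\psi(y)<\beta\ell<0.45\ell$ for the family $(\ell_x^\sigma)$. Then $\lambda|U_I|\ge(\ell+2\eps^2n)(1-\eps^2)\ge\ell$.
\end{proof}

Fix this embedding. Apply Lemma~\ref{lem:reg} to the partition generated by the sets $N^\sigma(v_x)$. We obtain $k\le k_M$ clusters of some size $m$, where $(1-\xi)n/k\le m\le n/k$. The reduced digraph $R$ satisfies $\delta^0(R)\ge(2/3-\gamma-d-2\xi)k\ge\delta k$. Let ${\cal N}_x^\sigma$ be the set of clusters contained in $N^\sigma(v_x)$. All other clusters are disjoint from this neighborhood, so $|{\cal N}_x^\sigma|\ge\delta k$.

\subsection{Distributing the forest among the clusters}

For each head $u$, choose one of its children and call it the \emph{mate} of $u$. We distribute heads and mates together. Put $K=1+8(\gamma+3d)$ in case (a), and $K=1$ in case (b). Thus $K<1.01$.

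\begin{lemma}\label{lem:heads}
We can assign to each head $u$ a $\tau$-step $(X_u,Y_u)$ in $R$, where $\tau$ is the sign of its mate, so that the following hold.
\begin{enumerate}
\item[(i)] If $u$ has parent $x$ and sign $\sigma$, then $X_u\in{\cal N}_x^\sigma$.
\item[(ii)] Both marginals $\pi$ of the step satisfy $\alpha(\pi)\le\delta K$.
\item[(iii)] Every cluster $Z$ satisfies $\sum_u\big(\Pr[X_u=Z]+\Pr[Y_u=Z]\big)\le(2Kb+6\eps^2n)/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case (a).} Use Lemma~\ref{lem:pair} for each head. With $\gamma'=\gamma+3d$, we have
$$\frac{1}{3\delta-1}\le\frac{2\beta}{(3\delta-1)\delta}=\frac{1+3\gamma'}{(1-3\gamma')(1-\frac32\gamma')}\le1+8\gamma'=K.$$
This gives (ii) and (iii).

\emph{Case (b).} We may assume that $b>0$. Consider the following flow problem. Each pair $(x,\sigma)$ is a source with supply $b_x^\sigma$, which may send at most $b_x^\sigma/(\delta k)$ to each cluster of ${\cal N}_x^\sigma$. One further source has supply $b$ and may send at most $1.4b/k$ to each cluster. Each cluster may receive at most $(2b+6\eps^2n)/k$. By the max-flow min-cut theorem, the whole supply can be sent provided that every set $\cal Y$ of $tk$ clusters satisfies
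\begin{equation}\label{eq:cut}
\sum_{x,\sigma}b_x^\sigma\min\Big\{1,\frac{|{\cal Y}\cap{\cal N}_x^\sigma|}{\delta k}\Big\}+b\min\{1,1.4t\}\ \ge\ 2bt-6\eps^2n(1-t).
\end{equation}

If $t>0.72$, the second term on the left equals $b$. Each minimum in the first term is at least $(t-\beta)/\delta=1-(1-t)/\delta\ge2t-1$, so (\ref{eq:cut}) holds. Let $t\le0.72$. The right side is then at most $2bt-1.68\eps^2n$, which is negative if $b<\eps^2n$. If $b\ge\eps^2n$, Lemma~\ref{lem:hubs}(ii) shows that all but at most $2\eps^2k$ clusters lie in sets ${\cal N}_x^\sigma$ whose weights $b_x^\sigma$ sum to at least $0.45b$. Each minimum in the first term is at least $|{\cal Y}\cap{\cal N}_x^\sigma|/(0.72k)$, so the left side is at least
$$\frac{0.45b(t-2\eps^2)}{0.72}+\frac{bt}{0.72}\ \ge\ 2bt-1.25\eps^2b.$$
This proves (\ref{eq:cut}).

Normalize the flows from the sources of positive supply. We obtain distributions $\mu_x^\sigma\le1/(\delta k)$ on ${\cal N}_x^\sigma$, and a distribution $\nu\le1.4/k$ from the last source. We have $\alpha(\mu_x^\sigma)<0.51$ and $\alpha(\nu)<0.47$. In particular, $\nu({\cal Y})>0.53$ whenever $|{\cal Y}|\ge\delta k$. Lemma~\ref{lem:step} now gives steps of either sign with marginals $\mu_x^\sigma$ and $\nu$, and these satisfy (i)--(iii).
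\end{proof}

Call a vertex of $F$ \emph{active} unless it is a hub, a hub leaf or isolated. An active vertex which is not a root, head or mate is \emph{ordinary}. The parent of an ordinary vertex is active. We define a distribution $\pi_u$ on the clusters for every active vertex $u$.

For active heads and mates, take the marginals from Lemma~\ref{lem:heads}. If $p$ is such a vertex and $\sigma$ is a sign, apply Lemma~\ref{lem:step} to $\pi_p$ with $\kappa\equiv K/k$. Give the second marginal of the resulting step to all ordinary children of $p$ with sign $\sigma$. Every other ordinary vertex receives the uniform distribution. Thus $\pi_u\le K/k$ for all ordinary $u$.

It remains to treat the active roots. Let their number be $c'$, and put
$$\Lambda(X)=g(X)+\sum_{u\ {\rm active,\ not\ a\ root}}\pi_u(X)+\frac{2c'}{3k}.$$
Suppose that $F$ has $i$ isolated vertices and $c\ge c'$ other components. The heads, mates and ordinary vertices together number at most $|F|-\ell-i-c$. Therefore
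\begin{align*}
k\Lambda(X)&\le\lambda n+K(|F|-\ell-i-c)+6\eps^2n+2c/3\\
&\le|F|+(\lambda n-\ell)+(K-1)n+6\eps^2n-\omega(F).
\end{align*}
In case (a) this is at most $|F|+24dn+6\eps^2n$, by the assumption on $\omega(F)$. In case (b) it is at most $|F|+8\eps^2n$. So in both cases
$$h(X):=(1-\eps/2)n/k-\Lambda(X)\ge0.$$
Since $\sum_X\Lambda(X)\le|F|-c'/3$, we also have $\sum_Xh(X)>c'/3$. Give each active root $u$ the distribution
$$\pi_u(X)=\frac{2}{3k}+\frac{h(X)}{3\sum_Yh(Y)}.$$
Then $\alpha(\pi_u)\le2\beta/3+1/3<0.6$, and every cluster $X$ satisfies
\begin{equation}\label{eq:load}
g(X)+\sum_{u\ {\rm active}}\pi_u(X)\le(1-\eps/2)n/k.
\end{equation}

If $u$ is ordinary and $|{\cal Y}|\ge\delta k$, then $\pi_u({\cal Y})\ge1-K\beta>0.6$. Hence Lemma~\ref{lem:step} has the following consequence.
\begin{itemize}
\item[$(*)$] If $\alpha(\pi)\le0.6$ and $u$ is ordinary, there are steps of both signs with marginals $\pi$ and $\pi_u$.
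\end{itemize}

\subsection{From clusters to vertices}

Reserve a set $Q$ by including each vertex other than the hub images independently with probability $\eps/10$. By Proposition~\ref{prop:tail}(i), we can fix $Q$ so that:
\begin{itemize}
\item $|Q\cap X|\le\eps m/5$ for each cluster $X$;
\item if $|N^\sigma(v)\cap X|\ge dm$, then $|N^\sigma(v)\cap X\cap Q|\ge\eps dm/20$;
\item any two neighborhoods, of any signs, share at least $\eps n/40$ vertices of $Q$.
\end{itemize}
Call $X$ \emph{available for $(v,\sigma)$} if $|N^\sigma(v)\cap X|\ge dm$. For every $v$ and $\sigma$, at least $(2/3-\gamma-\xi-d)k\ge\delta k$ clusters are available.

For each $x$, $\sigma$ and $X$, place $\lfloor g_x^\sigma(X)\rfloor$ hub leaves with parent $x$ and sign $\sigma$ on unused vertices of $X\setminus Q$. There is room for them by (\ref{eq:load}), and the required arcs exist because $g_x^\sigma(X)>0$ implies $X\in{\cal N}_x^\sigma$. Delete the remaining hub leaves. Their number is at most $\lambda\xi n+2|B|k\le\eps n$.

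The active vertices other than anchors induce a forest, whose components we call \emph{pieces}. Each piece has at most $\zeta n$ vertices. Its top vertex is a root of $F$, a head, or a child of an anchor. In the last case we call it a \emph{starter}. By (\ref{eq:anchors}), there are at most $\xi n$ starters.

\paragraph{Algorithm 2.}
{\em Process the anchors and pieces in a fixed order, from the roots downwards. Put an anchor on an unused vertex of $Q$ which is correctly joined to the images of its parent and of its hub child, where these exist.

For a piece, first choose clusters. The cluster of the top vertex $u$ is sampled from $\pi_u$, unless $u$ is a starter. If $u$ is a starter of sign $\sigma$ whose parent lies at $v$, choose uniformly among the clusters available for $(v,\sigma)$. Continue down the piece. The cluster of a mate is chosen by the step of Lemma~\ref{lem:heads}, conditioned on the cluster of its head. All ordinary children of $p$ with sign $\sigma$ receive one common cluster. It is chosen by a $\sigma$-step from the distribution of the cluster of $p$ to their prescribed distribution, conditioned on the cluster of $p$.

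Stop if some cluster $X$ has now been assigned more than $3\xi m$ starters, or more than $\sum_{u\ {\rm active}}\pi_u(X)+\xi m$ other vertices of pieces. Otherwise embed the piece in its clusters, with its starter (if any) in $Q$ and all other vertices outside $Q$.}

\medskip
The steps to ordinary children all exist. If $p$ is a head, or a mate which is not a starter, we use the step that defined their distribution. Otherwise $p$ is a root, a starter or ordinary, so the distribution of its cluster has $\alpha\le0.6$, and $(*)$ applies. Thus, conditioned on the history before a piece is processed, each non-starter $u$ of that piece has a cluster with distribution $\pi_u$.

\begin{lemma}
With positive probability, Algorithm~2 embeds all anchors and pieces.
\end{lemma}

\begin{proof}
An anchor has to lie in at most two given neighborhoods. These share at least $\eps n/40$ vertices of $Q$, of which at most $|A|+\xi n$ are used. So anchors can always be placed.

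Suppose that clusters have been chosen for a piece and the algorithm has not stopped. Let $U_X$ be the set of currently unused vertices in $X\setminus Q$. By (\ref{eq:load}),
$$|U_X|\ge m-\eps m/5-|B|-(1-\eps/2)n/k-\xi m\ge\eps m/4.$$
If $Y\in N_R^\sigma(X)$, regularity implies that all but at most $\xi m$ vertices $v\in X$ have $|N^\sigma(v)\cap U_Y|\ge(d-\xi)|U_Y|$. The children of a vertex in the piece give rise to at most three pairs $(Y,\sigma)$. We embed the piece from the top, always choosing an image which has this property for all the relevant pairs. This excludes at most $3\xi m$ vertices each time.

A root or head assigned to $X$ may use any other vertex of $U_X$; for a head, the arc to its parent exists by Lemma~\ref{lem:heads}(i). A starter has at least $\eps dm/20-6\xi m-|A|>0$ choices in $X\cap Q$. Any later vertex of the piece has at least $(d-\xi)\eps m/4-3\xi m-\zeta n>0$ choices, since $\zeta n\le\xi m$ by (\ref{eq:zeta}). Hence the piece can be embedded.

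It remains to bound the probability of stopping. Fix $X$, and let $Z_j$ be the number of non-starters of the $j$th piece assigned to $X$. Put $Z_j=0$ if the algorithm stopped earlier. The conditional expectations of the $Z_j$ sum to at most $\sum_{u\ {\rm active}}\pi_u(X)$. For the corresponding counts of starters, they sum to at most $\xi n/(\delta k)\le2\xi m$. The squares of the piece sizes sum to at most $\zeta n^2$. By Proposition~\ref{prop:tail}(i) and (\ref{eq:zeta}), the algorithm stops with probability at most
$$2k\exp\Big(-\frac{2\xi^2m^2}{\zeta n^2}\Big)\le2k_M\exp\Big(-\frac{\xi^2}{2\zeta k_M^2}\Big)<1.$$
\end{proof}

The parent of a non-root hub is a hub or an anchor, so all arcs have been accounted for. We put the remaining isolated vertices on arbitrary unused vertices. This completes the proof of Theorem~\ref{thm:almost}. \hfill$\Box$

\section{Embedding spanning trees}

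We now prove Theorem~\ref{thm:main}. Set $\gamma_2=10^{-4}$ and $\eps_2=\gamma_2/2000$. Choose $0<\mu\le\eps_2^4/4$ so small that
\begin{equation}\label{eq:mu}
3x\exp(-\gamma_2x/300)\le\gamma_2/125\qquad\mbox{for all }x\ge1/\mu.
\end{equation}
Put $\gamma_1=\mu/100$, $\eps_1=\gamma_1\mu/1000$ and $\eta=\gamma_1/2$.

It is convenient to let $D$ and the tree $T$ have $n+1$ vertices. Let $G$ be obtained from $D$ by deleting a universal vertex. For large $n$ we have $\delta^0(G)\ge(2/3-2\eta)n$. Choose $x_0\in V(T)$ to maximize $\omega(T-x_0)$, and write
$$F=T-x_0,\qquad W=\omega(F).$$
It suffices to embed $F$ in $G$. Root $F$ at the neighbors of $x_0$. In $\omega(T-x)$, each neighbor of $x$ contributes $1$ if it has degree one in $T$, and $1/3$ otherwise. Consequently $F$ has at least $W$ components, its maximum degree is at most $3W$, and each of its vertices has at most $W$ children which are leaves.

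We will use the following \emph{exchange}. Let $S$ be an independent set of $F$ which is embedded together with all its neighbors, and let $y$ be an unused vertex which is absorbable by $S$. Suppose that $x$ is not yet embedded, that none of its children is embedded, and that its parent lies at $u$. Let $\sigma$ be the sign of $x$. If fewer than $|S|/125$ vertices of $S$ have been moved so far, there is an unmoved $s\in S$ which lies in $N^\sigma(u)$ and which $y$ can replace. Move $s$ to $y$ and put $x$ in its old position. Neighbors of $S$ never move, and the parent of $x$ is not in $S$, so we again have an embedding. A missing root is simply placed at $y$.

\paragraph{Case 1: $W\ge\mu n$.}
Let $H$ be the union of the $\lceil\gamma_1W\rceil$ smallest components of $F$. Then $|H|\le2\gamma_1n$. Let $S$ contain one childless vertex from each of them. By Lemma~\ref{lem:absorb} with $r=1$, we can embed $H$ so that every vertex of $G$ is absorbable by $S$.

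The unused vertices induce a digraph $G_1$ of order $n_1=n-|H|$ with $\delta^0(G_1)\ge(2/3-3\gamma_1)n_1$. Delete childless vertices from $F-H$ one at a time until $\lceil\eps_1n_1\rceil\le2\eps_1n$ have been deleted, and call the result $F_1$. Each deletion creates at most one leaf and lowers $\omega$ by at most one. Thus each vertex of $F_1$ has at most $L=W+2\eps_1n$ children which are leaves, and
$$\omega(F_1)-0.7L\ge0.3W-2\gamma_1n-3.4\eps_1n\ge24\gamma_1n.$$
So Theorem~\ref{thm:almost}(a) applies to $F_1$ and $G_1$, with $\gamma=3\gamma_1$ and $\eps=\eps_1$. Afterwards at most $3\eps_1n\le|S|/125$ vertices of $F$ are missing, and all descendants of a missing vertex are missing. We add them by exchanges, parents first. There is always an unused vertex, since $|F|=|G|$.

\paragraph{Case 2: $W<\mu n$.}
Here we use two absorbing sets. One has linear size and absorbs most vertices. The other is smaller and absorbs the exceptions.

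If $W\ge\sqrt n$, let $H_1$ be the union of the $\lceil\gamma_2W\rceil$ smallest components of $F$, and let $S_1$ contain one childless vertex from each. Otherwise let $H_1$ and $S_1$ be empty. In both cases $|H_1|\le2\gamma_2n$.

Next choose a rooted forest $H_2\subseteq F-H_1$ with $\gamma_2n\le|H_2|\le2\gamma_2n$. If all components of $F-H_1$ have at most $\gamma_2n$ vertices, take a union of components. Otherwise let $t$ be a deepest vertex of $F-H_1$ whose subtree has more than $\gamma_2n$ vertices. Start with $t$, and add the subtrees of its children one at a time until there are at least $\gamma_2n$ vertices. Every vertex of $H_2$ other than $t$ has all its neighbors in $H_2$. (In the first situation, ignore all references to $t$.) More than half of the vertices of $H_2$ have at most one child in $H_2$. Since forests are bipartite, there is an independent set $S_2\subseteq V(H_2)\setminus\{t\}$ of at least $\gamma_2n/5$ such vertices.

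Run Algorithm~1 on $H=H_1\cup H_2$. Apply Lemma~\ref{lem:absorb} to $S_2$ with $r=3W$, and to $S_1$, if it is nonempty, with $r=1$. With positive probability both conclusions hold. Then at most
$$3n\exp\big(-\gamma_2n/(300W)\big)$$
vertices are not absorbable by $S_2$. If $W<\sqrt n$, this number is less than one. Otherwise it is at most $\gamma_2W/125\le|S_1|/125$ by (\ref{eq:mu}), and every vertex of $G$ is absorbable by $S_1$.

Remove $V(H)\setminus\{t\}$ from $F$, and remove its image from $G$. The remaining digraph $G_1$ has order $n_1\ge(1-4\gamma_2)n$ and satisfies $\delta^0(G_1)\ge(2/3-10^{-3})n_1$. In the remaining forest, make $t$ the root of its component, and delete $\lceil\eps_2n_1\rceil$ childless vertices other than $t$, one at a time. The resulting forest has maximum degree at most $3\mu n\le\eps_2^4n_1$. We apply Theorem~\ref{thm:almost}(b) to it, keeping the image of $t$ fixed.

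Now at most $3\eps_2n\le|S_2|/125$ vertices of $F$ are missing, and in the new rooting all their descendants are missing too. We add them by exchanges, parents first. For an unused vertex $y$ we use $S_2$ if $y$ is absorbable by $S_2$, and $S_1$ otherwise. The set $S_1\cup S_2$ is independent, so the two kinds of exchange do not interfere. By the bounds above, neither set runs out. This embeds $F$ in $G$ and proves Theorem~\ref{thm:main}. \hfill$\Box$

\section{Concluding remarks}

We have shown that semidegree somewhat below $2n/3$, together with one universal vertex, forces every spanning oriented tree. Two questions remain.

\begin{itemize}
\item
We have not determined the best constant in Theorem~\ref{thm:main}, even for graphs. It is at least $1/2$, since two equal cliques sharing one vertex do not contain a spanning spider with three equal legs. Does a universal vertex together with semidegree $(1/2+o(1))n$ suffice? In our argument the leaves of high-degree vertices are handled with room to spare. The first obstacle to a substantially smaller constant is the treatment of their other children in Lemma~\ref{lem:heads}.

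\item
It would also be interesting to know whether the best constants for graphs and for digraphs are equal.
\end{itemize}

\end{document}
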